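\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\ad}{ad}

\title{Differential forms, immersed Lagrangians, and Gromov-Witten axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

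\begin{document}

\begin{abstract}
Let $L\to X$ be a relatively spin Lagrangian immersion with clean self-intersection in a closed symplectic manifold. We equip the differential forms on $L\times_XL$ with a family of curved $A_\infty$ structures that are both strictly cyclic and strictly unital. The family is parameterized by closed forms on $X$ and obeys fundamental class, divisor and energy zero axioms. No regularity of moduli spaces is assumed, and the auxiliary choices form a contractible space. This extends theorems of Solomon-Tukachinsky and Hirschi-Hugtenburg from one embedded Lagrangian to clean immersions and to Fukaya categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic disks deform the wedge product on a Lagrangian submanifold into a curved $A_\infty$ structure. Building on~\cite{FOOO}, Fukaya~\cite{F1} showed that the deformation can be made cyclic and unital. Solomon and Tukachinsky~\cite{ST} obtained a family of such structures obeying analogs of the Gromov-Witten axioms, provided the moduli spaces of disks are smooth and an evaluation map is a submersion. Hirschi and Hugtenburg~\cite{HH2} removed these provisos. All of these results concern a single embedded Lagrangian.

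Less is known for immersions, and hence for Fukaya categories. Akaho and Joyce~\cite{AJ} constructed the $A_\infty$ algebra of an immersion with transverse self-intersections. For clean self-intersections, Fukaya~\cite{F2} constructed a unital structure on differential forms, without cyclic symmetry. For transverse intersections and a fixed bulk class, Abouzaid, Fukaya, Oh, Ohta and Ono~\cite[Theorems 9.3 and 9.6]{AFOOO} constructed a cyclic structure on differential forms with a homotopy unit. From it they derive a strictly unital cyclic structure on cohomology~\cite[Theorem 1.1]{AFOOO}.

The difficulty comes from corners. In the embedded case, the unit axiom holds because perturbations ignore the boundary marked points. Cyclic operations with smooth outputs call for submersive evaluation at every marked point. But a marked point on a constant strip is confined to the self-intersection locus unless the perturbation depends on it.

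Here we prove the three main theorems of~\cite{ST} for every clean immersion, on the complex of differential forms itself. We also show that the construction is canonical up to a contractible choice, and not only up to pseudoisotopy. To our knowledge, the cyclic structure is new for clean intersections that are not transverse. Closed-open operators on forms that are cyclic, unital and satisfy the axioms are new already for two transverse Lagrangians.

\subsection{Setting}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n>0$. Let $L$ be a closed oriented manifold with components $L_i$, and let $\iota:L\to X$ be a Lagrangian immersion with a relative spin structure. We assume $\iota$ is \emph{clean}: each component of
\[
\LL:=L\times_XL
\]
is a submanifold of $L\times L$ with tangent bundle $TL\times_{TX}TL$. The diagonal copy of $L$ is a union of components of $\LL$. Section~\ref{ssec:pol} recalls a graded rank one local system $o$ on $\LL$, trivial on $L$. It also defines a pairing $\langle\;,\,\rangle$ on $A^*(\LL;o)$ that extends $\langle\xi,\eta\rangle=(-1)^{|\eta|}\int_L\xi\wedge\eta$. Let $1_i$ be the characteristic function of $L_i$, and put $1=\sum_i1_i$.

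Put $\Pi=H_2(X,\iota(L);\Z)$, with zero element $\beta_0$. By cleanness, a closed $2$-form $\gamma$ with $\iota^*\gamma=0$ has local primitives whose pull-backs to $L$ are differentials of functions on $\iota(L)$. So $\int_\beta\gamma$ is defined for $\beta\in\Pi$. Let $\Lambda$ be the ring of real series $\sum a_jT^{\beta_j}$ with $0\le\omega(\beta_j)\to\infty$. For graded variables $t_0,\ldots,t_N$, put
\[
R=\Lambda[[t_0,\ldots,t_N]],\quad Q=\R[t_0,\ldots,t_N],\quad C=A^*(\LL;o)\otimes R,\quad D=A^*(X)\otimes Q.
\]
The tensor products are completed for the valuation that takes $T^\beta$ to $\omega(\beta)$ and $t_j$ to $1$. The ideals of elements of positive valuation are $\mI_R$ and $\mI_Q$. We write $A^*(X,L)$ for the complex of forms whose pull-back to $L$ is a constant function. Degrees are taken modulo~$2$, with $T^\beta$ even. If $\iota$ is an embedding, they may be taken in $\Z$ throughout, with $|T^\beta|$ the Maslov index.

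\subsection{Statement of results}

We recall~\cite[Definitions 1.1 and 1.4]{ST}. Write $\|\alpha\|=|\alpha|-1$.

\begin{dfn}\label{dfn:cu}
Let $\mathcal C$ be a module over a differential graded algebra $\mathcal R$, both with valuations. Consider operations $\m_k$, $k\ge0$, of degree $2-k$, a pairing of degree $-n$, and an element $\e$ of degree $0$. They form a \textbf{cyclic unital $A_\infty$ structure} if the following hold.
\begin{enumerate}
\item The operations and the pairing are $\mathcal R$-multilinear for the shifted degrees, except that $\m_1$ obeys the Leibniz rule. They do not decrease valuations, and $\m_0$ has positive valuation.
\item $\sum(-1)^{\|\alpha'\|}\m(\alpha',\m(\alpha''),\alpha''')=0$, the sum being over splittings of a list into three consecutive sublists.
\item $\langle\alpha_1,\alpha_2\rangle=-(-1)^{\|\alpha_1\|\|\alpha_2\|}\langle\alpha_2,\alpha_1\rangle$, and for $\alpha=(\alpha_1,\ldots,\alpha_k)$ with $k\ge1$,
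\[
\langle\m_k(\alpha),\alpha_0\rangle=(-1)^{\|\alpha_0\|\|\alpha\|}\langle\m_k(\alpha_0,\ldots,\alpha_{k-1}),\alpha_k\rangle+\delta_{1,k}\,d\langle\alpha_1,\alpha_0\rangle .
\]
\item $\m_2(\e,\alpha)=\alpha=(-1)^{|\alpha|}\m_2(\alpha,\e)$, and $\m_k(\ldots,\e,\ldots)=0$ for $k\ne2$.
\item $\langle\m_0,\e\rangle=0$.
\end{enumerate}
For a simplex $B$, a \textbf{structure over $B$} is such a structure on the $A^*(B)\otimes R$-module $A^*(B\times\LL;o)\otimes R$. A structure over $[0,1]$ is a \textbf{pseudoisotopy} between its restrictions to the endpoints.
\end{dfn}

Our operations depend on \emph{auxiliary data}, specified in Definition~\ref{dfn:aux}: an $\omega$-compatible almost complex structure $J$, perturbations of the Cauchy-Riemann equation, and a gauge transformation. The data determine operators $\q^\beta_{k,l}$, which count polygons of class $\beta$ with $k$ boundary inputs and $l$ interior inputs. For closed $\gamma\in\mI_QD$ of degree $2$, put
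\begin{equation}\label{eq:m}
\m_k^{\gamma,\beta}(\alpha)=\sum_{l\ge0}\frac1{l!}\,\q^\beta_{k,l}(\alpha;\gamma^{\otimes l}),\qquad
\m_k^\gamma=\sum_{\beta\in\Pi} T^\beta\m_k^{\gamma,\beta}.
\end{equation}

\begin{thm}\label{thm:str}
Every $\omega$-compatible $J$ extends to auxiliary data. For any auxiliary data, the triple $(\m^\gamma,\langle\;,\,\rangle,1)$ has properties \textup{(1)--(4)} of Definition~\ref{dfn:cu}, and
\[
\langle\m_0^\gamma,1\rangle=-\int_L\iota^*\gamma .
\]
So it is a cyclic unital $A_\infty$ structure on $C$ exactly when this integral vanishes, and in particular when $\gamma\in A^*(X,L)\otimes Q$.
\end{thm}

Auxiliary data are defined more generally over any simplex. The first part of the next theorem says that they form a contractible space.

\begin{thm}\label{thm:isot}
Let $\gamma$ be as above, with $\int_L\iota^*\gamma=0$.
\begin{enumerate}
\item Compatible auxiliary data over the proper faces of a simplex $B$ extend over $B$. Data over $B$ determine a structure over $B$, which restricts on each face to the structure determined by the restricted data.
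\item Let $\gamma'=\gamma+d\eta$, where $\eta\in\mI_QD$ has degree $1$ and $\int_L\iota^*\eta=0$. Then $\m^\gamma$ and $\m^{\gamma'}$, defined using any two choices of auxiliary data, are pseudoisotopic. This applies in particular when $\gamma$ and $\gamma'$ are cohomologous in $A^*(X,L)\otimes Q$.
\end{enumerate}
\end{thm}

Write $\bar\m^\gamma_k$ for the reduction of $\m_k^\gamma$ modulo $\mI_R$.

\begin{thm}\label{thm:ax}
The operations $\m^\gamma_k$ obey the following axioms.
\begin{enumerate}
\item \textup{(Fundamental class)} If $\partial_{t_0}\gamma=1$, then $\partial_{t_0}\m_k^\gamma=-\delta_{0,k}\cdot1$.
\item \textup{(Divisor)} If $\partial_{t_1}\gamma=\gamma_1\in A^2(X,L)\otimes Q$, then $\partial_{t_1}\m_k^{\gamma,\beta}=\int_\beta\gamma_1\cdot\m_k^{\gamma,\beta}$.
\item \textup{(Energy zero)} We have $\bar\m^\gamma_0=0$ and $\bar\m^\gamma_1=d$. On inputs from $A^*(L)$, we have $\bar\m_2^\gamma(\alpha_1,\alpha_2)=(-1)^{|\alpha_1|}\alpha_1\wedge\alpha_2$ and $\bar\m_k^\gamma=0$ for $k\ge3$.
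\end{enumerate}
\end{thm}

The restriction to $A^*(L)$ in the last axiom cannot be dropped; see Proposition~\ref{prop:nogo}. Corollary~\ref{cor:cat} gives the version for Fukaya categories, with an arbitrary set of objects.

\begin{rem}
For an embedding whose disks need no perturbation, the data can be chosen so that $\m^\gamma$ is exactly the structure of~\cite{ST}; see Remark~\ref{rem:reg}. We do not compare our structures with those of~\cite{HH2,AFOOO}, and we do not treat the constant term $\m_{-1}$. Compactness and gluing are quoted, as Propositions~\ref{prop:cpt} and~\ref{prop:glue}. We take $J$ compatible in order to match the references for them. The rest of the argument needs only tameness.
\end{rem}

\subsection{Outline}
Section~\ref{sec:str} constructs a cyclic structure with a cyclic homotopy unit. Its coefficients are germs at $\ep=0$, where $\ep$ is the size of the perturbation. Section~\ref{sec:prop} removes both the homotopy unit and the parameter $\ep$ by one gauge transformation that respects the axioms, and deduces Theorems~\ref{thm:str} and~\ref{thm:ax}. Section~\ref{sec:isot} proves Theorem~\ref{thm:isot}.

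Several ingredients are borrowed. Local obstruction spaces, continuous families of perturbations, outer collars and homotopy units are due to Fukaya, Oh, Ohta and Ono~\cite{FOOO,FOOOk}. Our cubes are close to the cubical cobordisms of~\cite{HH1}, and the rule for merging lengths is that of Boardman and Vogt~\cite{BV}. The plan of building a homotopy unit geometrically and making it strict algebraically is used in~\cite{AFOOO}. The bracket of cyclic words is Kontsevich's~\cite{K}, and the gauge argument follows Goldman and Millson~\cite{GM}.

\subsection{Notation}
The letter $B$ always denotes a simplex, possibly a point. The involution of $\LL$ exchanging the factors is $\sigma$. The degree of a list is the sum of the degrees of its entries. Unwritten signs are Koszul signs, with boundary inputs carrying their shifted degrees.

\section{Structure}\label{sec:str}

\subsection{Polygons and orientations}\label{ssec:pol}

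\subsubsection{Polygons}
A \emph{polygon} consists of a genus zero nodal surface $\Sigma$ with one boundary component and $k+1\ge0$ cyclically ordered boundary marked points $z_j$, a map $u:\Sigma\to X$, and a lift of $u$ to $L$ along each boundary arc between consecutive special points. The two limits of the lift at $z_j$ define $evb_j\in\LL$. The two halves of a boundary node must give points exchanged by $\sigma$. We call $z_j$ a \emph{corner} if $evb_j\notin L$. The \emph{type} of a polygon is its class in $\Pi$ together with the cyclic sequence of components of $\LL$ containing the $evb_j$.

Stability has the usual meaning, except that for $k=-1$ we also admit a \emph{collapsed} disk, that is, a constant disk whose only special point is an interior node. Polygons have no interior marked points unless we add them, and we write $evi_j$ for evaluation at added points. When these make the domain stable, its double defines a point of a genus zero Deligne-Mumford space, called the \emph{modulus}.

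Let $D_u$ be the linearized Cauchy-Riemann operator. It acts on sections that match at the nodes and have limits tangent to $\LL$ at the boundary special points. For a constant disk with no corners or with two corners, $D_u$ is onto and its kernel is the tangent space of $\LL$. Applying the local primitives of the introduction to $\omega$ shows that holomorphic polygons and spheres of small diameter are constant.

\begin{prop}[Compactness; see \cite{IS} and {\cite[Section 3]{F2}}]\label{prop:cpt}
Let $J$ vary in a compact family. The stable holomorphic polygons with a given number of marked points and bounded area form a compact space, and have finitely many types. There is $\hbar>0$ such that every nonconstant holomorphic polygon has area at least $\hbar$.
\end{prop}

\begin{prop}[Gluing]\label{prop:glue}
Let $(\Sigma_0,u_0)$ be a $J_0$-holomorphic polygon with $k\ge0$, with interior marked points that make $\Sigma_0$ stable. Let $J_p$ and $\lambda_{1,p},\ldots,\lambda_{r,p}$ depend smoothly on $p\in\R^m$. Here the $\lambda_{i,p}$ are inhomogeneous terms on the product of the universal curve with $X$, supported away from the boundary and the nodes. Suppose the $\lambda_{i,0}$ span the cokernel of $D_{u_0}$. Then the solutions $(\Sigma,u,p,c)$ of
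\[
\bar\partial_{J_p}u=\sum_i c_i\lambda_{i,p},\qquad c\in\C^r,
\]
near $(\Sigma_0,u_0,0,0)$ form a smooth manifold with corners, with one boundary face for each boundary node. The strata carry their usual smooth structures, and nodal curves have measure zero. The modulus, $p$, $c$, the evaluation maps, and the restrictions of $u$ to compact sets away from nodes and corners are smooth on this manifold. The spanning condition is open, as is its analog for sections vanishing at a given marked point.
\end{prop}

This is the local theorem from which Kuranishi charts are built. See~\cite{FOOOe}, \cite[Part IV]{FOOOt} and~\cite{FOOOc}, and for clean corners \cite[Section 3]{F2} and~\cite{Sch}. It is usually stated with no parameter $p$ and with linearly independent $\lambda_i$. To reduce to that case, multiply $(X,L)$ by $(\C^m\times\C,\R^m\times\R)$, and give the $\lambda_i$ independent components in the last factor. The $\C^m$ component of a solution is a constant, which serves as $p$. The last component is determined by $c$ and by its value at $z_0$.

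\subsubsection{Orientation conventions}
A \emph{cap} for $s=(x,y)\in\LL$ is a Cauchy-Riemann operator with values in $T_{\iota(x)}X$ on a disk with one boundary puncture. Its boundary condition is a path of oriented Lagrangian subspaces from $T_xL$ to $T_yL$, along which the relative spin structure is extended. Let $N_s$ be its index space on sections vanishing at the puncture. The orientation lines of the $N_s$, in degree $\dim N_s$, form the local system $o$. See~\cite[Section 8.8]{FOOO} and~\cite[Section 3]{F2}.

Gluing caps to all marked points turns $D_u$ into an operator on the disk, whose index is oriented by the relative spin structure. So if $M$ is a moduli space of polygons, the formal total space $\widehat M$ of $\bigoplus_jevb_j^*N$ is oriented by the conventions for disks. Treating a section of $o$ as a Thom form on $N$, we write integrals of $o$-valued forms over $M$ as integrals over $\widehat M$. Likewise, the parameterized constant strips give an oriented formal space $\widehat\LL$ of dimension $n$ modulo $2$, and we define
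\[
\langle\xi,\eta\rangle=(-1)^{|\eta|}\int_{\widehat\LL}\xi\wedge\sigma^*\eta .
\]
The operation attached to $M$ is defined by
\begin{equation}\label{eq:int}
\langle\q(\alpha_1,\ldots,\alpha_k;\gamma_1,\ldots,\gamma_l),\alpha_0\rangle=\pm\int_{\widehat M}\bigwedge_jevi_j^*\gamma_j\wedge\bigwedge_jevb_j^*\alpha_j,
\end{equation}
with the sign that~\cite[Section 2.2]{ST} gives for forms of the same degrees on an embedded Lagrangian. The relation we aim for is that of~\cite[Proposition 2.4]{ST}, in which $\q^{\beta_0}_{1,0}=d$:
\begin{multline}\label{eq:rel}
0=\sum_j(-1)^{1+|\gamma_1|+\cdots+|\gamma_{j-1}|}\q(\alpha;\gamma_1,\ldots,d\gamma_j,\ldots,\gamma_l)\\
+\sum(-1)^{(|\gamma''|+1)\|\alpha'\|+|\gamma'|+sgn}\,\q(\alpha',\q(\alpha'';\gamma''),\alpha''';\gamma').
\end{multline}
The second sum is over splittings of $\alpha$ and unshuffles $(\gamma',\gamma'')$ of $\gamma$, and $(-1)^{sgn}$ is the Koszul sign of the unshuffle.

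\begin{lm}\label{lm:sign}
With these conventions, the following hold.
\begin{enumerate}
\item Cyclic renumbering of the marked points changes~\eqref{eq:int} by the Koszul sign.
\item A boundary face $M_1\times_\LL M_2$ contributes to Stokes' formula the composite of the operations of $M_1$ and $M_2$, with the sign in~\eqref{eq:rel}.
\item Constant polygons with three marked points give $\q(1,\alpha)=\alpha=(-1)^{|\alpha|}\q(\alpha,1)$.
\end{enumerate}
\end{lm}

\begin{proof}
For an embedding, these signs are computed in~\cite[Propositions 3.3, 2.4 and 3.2]{ST}. They come from reordering forms and from three orientation rules: those for cyclic renumbering, for gluing at a boundary node, and for the disk with three marked points. The rules concern only Cauchy-Riemann operators on the disk with oriented, relatively spin boundary conditions, so they apply to $\widehat M$. This gives (1), (3), and (2) for a node on the diagonal.

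At any other node $s$, take a cap for $s$ and the reversed cap for $\sigma(s)$. Join them at the midpoints of their paths, where both boundary conditions are one Lagrangian subspace $P$. The result is a strip whose boundary conditions retract to constant ones. So for orientation purposes the face is $\widehat M_1\times_P\widehat M_2$, to which the gluing rule applies. By the definition of the output of $M_2$, we may replace $M_2$ and its inputs by the constant strips with that output inserted at one end. Finally, $\widehat M_1\times_P\widehat\LL=\widehat M_1$ as oriented spaces, by the gluing rule again. For an embedding, the same steps with $N=0$ give the sign in~\eqref{eq:rel}, and the sign of each step depends only on $n$, the numbers and positions of the marked points, and the degrees of the inputs.
\end{proof}

\subsection{Formulation}

\subsubsection{Cochains}
Let $W=A^*(\LL;o)[1]$. Let $V$ be the complex obtained from $W$ by adjoining letters $f_i$ of shifted degree $-2$ with differential $1_i$. A form supported in $L_i\times L_j$ is a letter from $i$ to $j$, and $f_i$ is a letter from $i$ to $i$. A cyclic word is \emph{composable} if each letter ends where the next begins.

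Let $\fc_k(B)$ be the space of continuous, cyclically symmetric, multilinear maps $\hat\varphi:V^{k+1}\to A^*(B)$ that vanish on noncomposable words and satisfy
\begin{equation}\label{eq:rep}
\hat\varphi(v_1,\ldots,v_k,\alpha)=\langle\varphi(v_1,\ldots,v_k),\alpha\rangle,\qquad\alpha\in W,
\end{equation}
for some continuous multilinear $\varphi:V^k\to A^*(B\times\LL;o)[1]$. The map $\varphi$ is then unique. We grade $\hat\varphi$ as we grade $\varphi$, and we denote both by $\varphi$ when no confusion can arise. The differentials of $V$ and $A^*(B)$ make $\fc_k(B)$ a complex. We use the inclusions of complexes
\[
\fn_k(B)\subset\fc_k(B)\subset\bar\fc_k(B):=\varinjlim_{\ep_0\to0}\fc_k(B\times(0,\ep_0)),
\]
where $\fn_k(B)$ consists of the $\hat\varphi$ that vanish whenever some letter is $f_i$ or $1_i$.

Write $A^*(X)=\R\oplus A_0$, where $A_0$ is the subcomplex of forms whose degree zero part has mean zero for $\omega^n$. A \emph{cochain} over $B$ is a family of graded symmetric linear maps
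\[
\varphi^\beta_{k,l}:A_0^{\otimes l}\longrightarrow\bar\fc_k(B),\qquad k,l\ge0,\quad(\beta,k,l)\ne(\beta_0,0,0),(\beta_0,1,0).
\]
No continuity in $A_0$ is required, and its elements are given the degree $|\gamma|-2$. We require that for given $k,l$ only finitely many $\beta$ of bounded area occur, and that the areas of all $\beta\ne\beta_0$ that occur are at least some $\hbar>0$. The \emph{weight} of a component is
\[
k-1+2l+2\omega(\beta)/\hbar\ \ge1 .
\]
The differentials of $\bar\fc_k(B)$ and $A_0$ induce a differential $\delta$ on cochains.

The bracket $[\varphi,\psi]$ is evaluated on a cyclic word by summing $\pm\langle\varphi(v'),\psi(v'')\rangle$ over all ways to cut the word into two arcs $v',v''$ and to distribute $\beta$ and the interior inputs. To fix the signs, adjoin to $V$ letters dual to the $f_i$. Cochains become cyclic operators on the enlarged complex that vanish on the new letters, and the bracket becomes the Gerstenhaber bracket. Thus cochains form a differential graded Lie algebra. Weights add under the bracket and are preserved by $\delta$. We normalize the signs for interior inputs so that, on words in $W$, the equation $\delta\varphi+\frac12[\varphi,\varphi]=0$ is relation~\eqref{eq:rel} for $\q=d+\varphi$.

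\subsubsection{Relations}
Fix $n$-forms $\mu_i$ on $L_i$ of integral $1$, and put $e_i(\alpha)=\int_{L_i}\alpha\wedge\mu_i$. Define a cochain $\Phi_0$, supported on $\beta_0$, with two components. The component with $(k,l)=(0,1)$ is $\gamma\mapsto-\iota^*\gamma$. The component with $(k,l)=(2,0)$ is $(-1)^{|\alpha_1|}\alpha_1\wedge\alpha_2$ on $A^*(L)$. On composable words with $\alpha\in A^*(L_i)$ and $a,a'$ off the diagonal, it is given by
\[
\hat\Phi_0(\alpha,a,a')=e_i(\alpha)\langle a,a'\rangle .
\]
On all other cyclic words $\hat\Phi_0$ vanishes. Both components commute with $d$, so $\delta\Phi_0$ is supported on words with exactly one letter $f_i$. It is computed by replacing that letter with $1_i$.

\begin{prop}\label{prop:str}
A perturbation datum over $B$, in the sense of Definition~\ref{dfn:pert}, determines a cochain $\Psi$ of degree one such that
\begin{equation}\label{eq:str}
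\delta\Psi+\tfrac12[\Psi,\Psi]=\delta\Phi_0 .
\end{equation}
The construction commutes with restriction to faces of $B$.
\end{prop}

The proof is in Section~\ref{ssec:proof}. The letter $f_i$ will be realized by an interval of perturbations, which depend on a given marked point at one end and ignore it at the other.

\subsection{Perturbations}

\subsubsection{Slices}
Let $x_0=(\Sigma_0,u_0)$ be a stable holomorphic polygon. On each nonconstant component choose three nonspecial interior points at which $u_0$ is an immersion. Call these points $\zeta_i$, and choose disks $H_i\subset X$ of codimension two that meet $u_0$ transversally there. Choose a compact subsurface $K$, disjoint from the boundary and the nodes, whose interior contains the $\zeta_i$ and meets every component other than a collapsed disk. Embed $K$ smoothly in the nearby fibers of the universal curve, respecting the $\zeta_i$. We call these choices a \emph{slice} centered at $x_0$.

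A \emph{marking} of a polygon $(\Sigma,u)$ of the same type is a cyclic numbering of its boundary marked points, together with points $\zeta_i\in u^{-1}(H_i)$ that make $\Sigma$ one of these nearby fibers. The \emph{size} of the marking is the sum of three distances from $x_0$: that of the moduli, the Hausdorff distance of the graphs of the maps and their lifts, and the $C^1$ distance on $K$.

\begin{lm}\label{lm:mark}
There is $r_0>0$ with the following properties. A marking of size less than $r_0$ extends uniquely and continuously to nearby polygons. For $r<r_0$ and $J$ in a compact family, the holomorphic marked polygons of size at most $r$ form a compact space. In particular, a holomorphic polygon has finitely many such markings.
\end{lm}

\begin{proof}
For small $r_0$, the map $u$ embeds a fixed neighborhood of $\zeta_i$ and is transverse to $H_i$ there. This gives the first claim. Given a sequence of holomorphic marked polygons, pass to a subsequence for which both the moduli and the unmarked polygons converge. The $C^1$ bound excludes bubbling on $K$, and the limit map is nonconstant near each $\zeta_i$. So, along a further subsequence, the $\zeta_i$ converge to distinct nonspecial interior points of the limit polygon. A component that they leave unstable would be nonconstant and of diameter $O(r_0)$, which is impossible. So the limit points form a marking, and its size is at most $r$ by continuity.
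\end{proof}

A \emph{test function} on a slice is a smooth function of the modulus and of finitely many values $u(\kappa)$, $\kappa\in K$. A \emph{local perturbation} consists of a slice, a radius $0<r<r_0$, a test function $\rho$, and a $TX$-valued one-form $\lambda$ along $K$, defined on $K\times X$ and supported over the interior of $K$. We always take the $(0,1)$ part of $\lambda$. The local perturbation is \emph{valid} for $J$ if $\rho$ vanishes near every $J$-holomorphic marked polygon of size exactly $r$. By Lemma~\ref{lm:mark}, this is an open condition on $J$.

Suppose it is valid, and let $x$ be $J$-holomorphic. Each marking of $x$ of size less than $r$ gives an inhomogeneous term $\rho\lambda$ on the smooth polygons near $x$. We call the resulting finite multiset of germs the \emph{terms at $x$}, and we disregard zero germs. By Lemma~\ref{lm:mark} and validity, the terms at $x$ induce the terms at all nearby holomorphic polygons.

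\begin{dfn}\label{dfn:pert}
A \textbf{perturbation datum} over $B$ consists of a smooth family $J_b$ and, for each type, finitely many local perturbations. Each comes with a smooth function $\phi$ on $B$, by which its terms are multiplied, and is valid over the support of $\phi$. Those with $\phi=0$ are disregarded. Types of class $\beta_0$ without corners receive none. The datum must be \emph{sufficient}: at each stable $J_b$-holomorphic polygon, the complex span of the terms surjects onto the cokernel of $D_u$, and onto the cokernel of its restriction to sections vanishing at any one marked point.
\end{dfn}

No compatibility between different types is required.

\begin{lm}\label{lm:ext}
Every $J$ extends to a perturbation datum over a point. Compatible perturbation data over the proper faces of $B$ extend over $B$.
\end{lm}

\begin{proof}
Extend $J_b$ using the contractibility of the space of compatible structures. Fix a type. Extend each $\phi$ smoothly, with support in the open set where its local perturbation is valid. Sufficiency is an open condition by Proposition~\ref{prop:glue}; if $k=-1$, add a boundary marked point to see this. So it fails only on a compact set of pairs $(b,x)$ with $b\notin\partial B$. It never fails for constant polygons without corners.

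At such a pair, take a slice centered at $x$ and a radius $r<r_0$. By unique continuation for the adjoint of $D_u$, finitely many $\lambda$ supported in $K$ span the required cokernels. By unique continuation for $u$, no $J_b$-holomorphic marked polygon of size $r$ has the same modulus and the same restriction to $K$ as $x$. These polygons form a compact set, so some test function is $1$ at $x$ and vanishes near all of them. Add the resulting local perturbations, with $\phi$ a bump function at $b$. Finitely many such additions achieve sufficiency.
\end{proof}

\subsubsection{Trees}
A \emph{tree} is a planar tree, possibly without legs, whose vertices are labeled by types that match along the edges. Each vertex either has positive area, or has the type of a constant polygon and valence at least three. We call the latter vertices \emph{ghosts}. Let $\M_T$ be the space of tuples of stable holomorphic polygons, one for each vertex, that match along the edges.

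A \emph{piece} $P$ of $T$ is a recipe for turning $x\in\M_T$ into a stable polygon $P(x)$. Keep a connected set of vertices, and regard the half-edges leaving it as marked points. Erase some of these points that are not corners, and stabilize. We require that something survives, and we identify recipes with the same surviving vertices and half-edges. Keeping everything gives the piece $[T]$.

The terms at $P(x)$ define germs at $x$ as follows. Given a smooth polygon $y$ near $x$ with the nodes of $T$, continue the points $\zeta_i$ of a marking to $y$, and apply the recipe to the marked \emph{domain} of $y$. This gives a modulus and a copy of $K$ in the domain of $y$, which is all that $\rho$ and $\lambda$ require. The map need not be constant on the components removed.

A \emph{length function} $\ell$ assigns a number in $[0,1]$ to each edge and leg, with corner legs of length~$1$. Length functions form a cube. We use three operations.
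\begin{enumerate}
\item[(a)] If an edge has length $0$, contract it.
\item[(b)] If an edge has length $1$, cut it, and give the two new legs length $1$.
\item[(c)] If a leg has length $0$, erase it. If this leaves a bivalent ghost, remove that vertex and merge the two adjacent edges or legs into one, whose length is the larger of their lengths. For a tree consisting of one trivalent ghost, the result is empty.
\end{enumerate}
In each case, pieces of the resulting trees are also pieces of $T$.

\begin{lm}\label{lm:amp}
One can assign to each pair $(T,\ell)$ a finite multiset $\fa(T,\ell)$ of pieces of $T$ with positive real amplitudes, invariantly under isomorphisms, so that the following hold.
\begin{enumerate}
\item Whenever one of \textup{(a)--(c)} applies, $\fa(T,\ell)$ is the disjoint union of the multisets of the resulting trees.
\item On each simplex of some triangulation of the cube, $\fa$ is a fixed list of pieces with nonnegative affine amplitudes, entries of amplitude zero being disregarded.
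\item For any perturbation datum and any $x\in\M_T$, the terms of the pieces in $\fa(T,\ell)$ span the cokernel of $D_u$, and that of its restriction to sections vanishing at any one leg of length $1$.
\end{enumerate}
\end{lm}

\begin{proof}
Induct on the total number of vertices, edges and legs, which each operation decreases. Property (1) prescribes $\fa$ on certain facets of the cube. We check that two prescriptions agree where both apply. Two operations commute, and the claim follows by induction, unless one of them erases a leg $j$ at a trivalent ghost $v$ and the other concerns an edge or leg at $v$. There are three such cases.
\begin{itemize}
\item An edge at $v$ has length $0$. Contracting it and then erasing $j$ has the same result as erasing $j$, since $\max(0,t)=t$.
\item An edge at $v$ has length $1$. Cut it and then erase $j$. Since $\max(1,t)=1$, the result is that of erasing $j$ and then, if the merger is an edge, cutting it. If the merger is a leg, the part containing $v$ becomes empty.
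\item A second leg at $v$ has length $0$. Erasing either leg gives the same tree with the same lengths.
\end{itemize}

On each remaining face, some legs have length $1$ and all other coordinates are free. Treat these faces in order of dimension. At the center $c$ of such a face, let $\fa$ be $[T]$ with amplitude $1$. For $y$ on the boundary of the face, put
\[
\fa(T,(1-t)c+ty)=t\cdot\fa(T,y)\sqcup(1-t)\cdot[T].
\]
Property (2) survives coning, disjoint union and composition with $\max$.

Property (3) holds wherever $[T]$ occurs, by sufficiency. It is clearly inherited through (a). Operation (c) at most removes a constant disk with zero or two corners, which does not affect the cokernels. For (b), first solve the linear equation on the side containing the given leg. Then solve it on the other side with the value at the node prescribed. This is possible because the new leg has length $1$.
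\end{proof}

\subsection{Integration}

Fix a perturbation datum, a tree $T$ with at least one leg, a numbering of its legs, and a simplex $\Delta$ of the triangulation. Let $M$ be the compact space of triples $(b,\ell,x)$ with $b\in B$, $\ell\in\Delta$ and $x\in\M_T(J_b)$. At a point of $M$, list the terms of all pieces, multiplied by their amplitudes, as $\nu_1,\ldots,\nu_r$. Take a slice centered at $x$. The associated \emph{chart} $Z$ consists of the nearby solutions $(b,\ell,y,w)$ of
\begin{equation}\label{eq:cr}
\bar\partial_{J_b}u=\sum_iw_i\,\nu_i(b,\ell,y),\qquad w\in\C^r,
\end{equation}
where $y=(\Sigma,u)$ is a marked polygon with the nodes of $T$.

\begin{lm}\label{lm:chart}
A small chart is a manifold with corners on which all test functions are smooth. Its map to $B\times\Delta$ is a submersion on each stratum. So is its map to $B\times\Delta\times\LL$ given by a leg of length $1$ on $\Delta$.
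\end{lm}

\begin{proof}
Write $\nu_i=A_i\lambda_i$, where $A_i$ is the product of an amplitude, $\phi$ and $\rho$. Apply Proposition~\ref{prop:glue}, taking for $p$ the point $b$ and the positions $\zeta'$ of the points of all markings involved. The $\lambda_i$ depend smoothly on these and on the modulus, because stabilization maps are smooth. They are defined over the closed stratum of $T$; we extend them arbitrarily and restrict the resulting manifold to that stratum.

Now impose the equations $c_i=w_iA_i$, $u(\zeta)\in H$ and $u(\zeta')\in H'$. At the center, the first set is transverse by Lemma~\ref{lm:amp}(3). The others are transverse because $\zeta$ and $\zeta'$ can be moved. The directions used are tangent to the deepest stratum and fix $(b,\ell)$. By Lemma~\ref{lm:amp}(3), they can also be chosen to fix the value at a leg of length $1$. This proves the claims about submersions. Test functions of other slices are smooth because their points $\zeta'$ depend smoothly on the restriction of $u$ to a compact set.
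\end{proof}

To add interior marked points on specified vertices, pull $Z$ back along the map of spaces of stable domains that forgets them. The equation is unchanged, and $u$ is constant on the new components. The result is proper over $Z$, and Lemma~\ref{lm:chart} holds near each of its points with the same proof. Here, added points lying in the support of some $\lambda_i$ are omitted when Proposition~\ref{prop:glue} is applied. Restoring them multiplies the chart locally by a smooth compactified configuration space of points in the plane. We keep the notation $Z$. Every form and cutoff function below is smooth for each of these local smooth structures, and the structures agree on each open stratum. No further compatibility will be needed.

Fix a compactly supported $2$-form $\theta$ on $\C$ of integral $1$. On $Z\times(0,\infty)$ consider the closed form
\[
\Theta=\bigwedge_i(w_i/\ep)^*\theta .
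\]
Cover $M$ by finitely many charts $Z_a$. As in the proof of Lemma~\ref{lm:ext}, products of test functions and functions of $(b,\ell)$ provide bump functions along $w=0$. Dividing them by their sum gives functions $\chi_a$ whose supports meet $\{w=0\}\subset Z_a$ in compact sets, and whose sum over all $a$ and all markings is $1$ near $M$. For a product $\xi$ of forms pulled back by evaluation maps, define
\begin{equation}\label{eq:vir}
\int_{T,\Delta}\xi:=\sum_a\big(Z_a\times(0,\ep_0)\to B\times(0,\ep_0)\big)_*(\chi_a\,\xi\wedge\Theta).
\end{equation}
Here $Z_a$ is shrunk to a relatively compact neighborhood of $\operatorname{supp}\chi_a\cap\{w=0\}$. On the part of its frontier in $\operatorname{supp}\chi_a$, the function $|w|$ is bounded below. So for small $\ep_0$, independent of $\xi$, the integrand is properly supported, and the germ at $\ep=0$ does not depend on the shrinking.

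\begin{lm}\label{lm:int}
The germ~\eqref{eq:vir} does not depend on the charts or on the $\chi_a$. It satisfies Stokes' formula, with boundary terms the corresponding integrals over the faces of $\Delta$ and over polygons with an additional boundary node. In the input at a leg of length $1$, it has the form~\eqref{eq:rep}.
\end{lm}

\begin{proof}
Near a common point of $M$, the lists $\nu_i$ of two charts differ by order and by zero germs. A zero germ contributes a factor $\C$ over which $\theta$ integrates to $1$. Apart from such factors, Lemma~\ref{lm:mark} identifies the two charts near that point, by a diffeomorphism on the open stratum.

Given a second system $\chi'_{a'}$, insert the sum of the $\chi'_{a'}$ over all markings into~\eqref{eq:vir}. We obtain an integral of $\chi_a\chi'_{a'}\,\xi\wedge\Theta$ over polygons with two markings. Subdivide it by a finer partition of unity, so that each summand is supported, for small $\ep$, where the two charts are identified. The result is symmetric in the two systems, which proves independence.

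The same comparison shows that the terms containing $d\chi_a$ in Stokes' formula on the $Z_a$ add up to zero. For the last claim, first push forward to $B\times(0,\ep_0)\times\LL$. By Lemma~\ref{lm:chart}, this gives a smooth form that depends continuously on the other inputs.
\end{proof}

\subsection{Proof of the structure equation}\label{ssec:proof}

A \emph{decorated tree} has $k+1\ge1$ cyclically numbered legs, and the labels $1,\ldots,l$ of the interior points are distributed among its vertices. Besides the vertices allowed before, it may have \emph{bulbs}: univalent vertices of class $\beta_0$ with exactly one interior point. Non-bulb vertices of class $\beta_0$ must still have valence at least three. In applying Lemma~\ref{lm:amp}, we ignore interior points and regard a bulb with its edge as a leg. The bulb itself is a constant disk. The tree consisting of one bulb has moduli space $L$ and is not perturbed.

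Given a word in $V$ and interior inputs, give length $1$ to the numbered legs that carry letters of $W$. At a leg that carries $f_i$, insert the form $1_i$ and let the length vary. Let the lengths of all edges vary, including those of bulbs. Define $\hat\Psi^\beta_{k,l}$ by~\eqref{eq:int}, with the integral replaced by the sum of the integrals~\eqref{eq:vir} over all decorated trees of class $\beta$ and all top simplices of this face of the cube. The sum is finite by Proposition~\ref{prop:cpt}.

The variables $w_i$ have the complex orientation. The length of an edge is oriented as the outward normal at the corresponding node, so that the cubes form an outer collar of the moduli space. The length of a leg carrying $f_i$ is treated as a base parameter, oriented so that its endpoint $1$ contributes the differential $f_i\mapsto1_i$.

\begin{proof}[Proof of Proposition~\ref{prop:str}]
Equation~\eqref{eq:cr} does not involve the numbering of the legs. So $\Psi$ is a cochain by Lemmas~\ref{lm:sign}(1) and~\ref{lm:int} and Proposition~\ref{prop:cpt}. It has degree one by the index formula, and it commutes with restriction by base change.

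Apply Stokes' formula. The differentials of the base and of the input forms give all of $\delta\Psi$ except the terms in which $f_i$ is replaced by $1_i$. Interior walls of the triangulations cancel. We go through the other faces, with signs given by Lemma~\ref{lm:sign}(2). Call a face \emph{degenerate} if, off a set of measure zero, it has a direction tangent to the fibers over $B\times(0,\ep_0)$ along which $w$ and all evaluation maps carrying inputs other than the $f_i$ are constant. Such a face contributes zero.

\emph{A new node.} If the resulting tree is a decorated tree, this face cancels the face of that tree on which the new edge has length $0$. The perturbations agree by rule (a), or by rule (c) if a bulb has formed. Otherwise, there is a new vertex of class $\beta_0$ and valence at most two that carries interior points and is not a bulb. It is a constant disk, and its modulus varies in a space of positive dimension. So the face is degenerate.

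\emph{An edge of length $1$.} By rule (b), the terms on the two sides are those of the two subtrees, with separate variables $w_i$. The same holds trivially for the edge of a bulb. By Lemma~\ref{lm:int}, we may compute with fiber products of charts over $B\times\LL$ and with products of partitions of unity. The form $\Theta$ factors. So the face gives the composite of the operations of the two subtrees. These faces add up to $\frac12[\Psi,\Psi]$.

\emph{A leg with letter $f_i$ and length $1$.} These faces give the remaining terms of $\delta\Psi$.

\emph{Length $0$.} Edges that do not lead to bulbs were accounted for above. It remains to consider a leg $j$ of length $0$ that carries either $f_i$ or a bulb. Let $v$ be its vertex. By rule (c), the perturbation is that of the tree with $j$ erased.
\begin{itemize}
\item Suppose $v$ is not a trivalent ghost. For a bulb, the face has already been canceled. For $f_i$, it is degenerate, because the point $z_j$ can be moved.
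\item Suppose $v$ is a trivalent ghost and is not the only non-bulb vertex. The perturbation depends on the two other lengths at $v$ only through their maximum, and at least one of them is a free coordinate. So the face is degenerate.
\item Suppose $v$ is a trivalent ghost and is the only non-bulb vertex. There is no perturbation, and the polygon is constant. The face is degenerate unless $v$ has no interior points and the other two legs carry letters of $W$. For a bulb, its two possible positions cancel. Indeed, they are the two ends of the family of constant disks with one interior and two boundary points, on which the integrand is pulled back from $\LL$. For $f_i$, Lemma~\ref{lm:sign}(3) shows that we get the component of $-\delta\Phi_0$ with $(k,l)=(2,0)$. The minus sign appears because this is the endpoint $0$.
\end{itemize}
Finally, the tree consisting of one bulb, with letter $f_i$, gives in the same way the component of $-\delta\Phi_0$ with $(k,l)=(0,1)$. Adding up the contributions proves~\eqref{eq:str}.
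\end{proof}

\section{Properties}\label{sec:prop}

\subsection{Divisors}

\begin{prop}\label{prop:div}
The cochains $\varphi=\Psi$ and $\varphi=\Phi_0$ satisfy
\begin{equation}\label{eq:div}
\varphi^\beta_{k,l}(\gamma_1,\ldots,\gamma_l)=\Big(\int_\beta\gamma_1\Big)\,\varphi^\beta_{k,l-1}(\gamma_2,\ldots,\gamma_l)
\end{equation}
for every closed $\gamma_1\in A^2(X,L)$.
\end{prop}

\begin{proof}
For $\Phi_0$ both sides vanish. For $\Psi$, trees with $\gamma_1$ on a bulb contribute zero. Suppose $\gamma_1$ lies on another vertex, of class $\beta_v$. Forgetting its point gives a decorated tree with the same equation~\eqref{eq:cr}. Off a set of measure zero, the forgetful map of charts is a bundle whose fiber is the disk of $v$. The integral of $evi_1^*\gamma_1$ over that fiber is $\int_{\beta_v}\gamma_1$. Apply Fubini's theorem and sum over $v$.
\end{proof}

\subsection{Energy zero}

\begin{prop}\label{prop:zero}
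In class $\beta_0$, the cochains $\Psi$ and $\Phi_0$ agree on words with fewer than two letters off the diagonal.
\end{prop}

\begin{proof}
A constant polygon cannot have exactly one corner. If there are no corners, no piece is perturbed. The integrand is then pulled back from $L$, and it contributes only if there are no moduli of the domain and no free lengths. This leaves the disk with three boundary points and the single bulb. They give $\Phi_0$, as in~\cite[Proposition 3.8]{ST}.
\end{proof}

Off the diagonal, higher products of energy zero are unavoidable.

\begin{prop}\label{prop:nogo}
Suppose $\LL\setminus L$ is finite and nonempty. Consider a cyclic unital $A_\infty$ structure $(\m,\langle\;,\,\rangle,1)$ on $A^*(\LL;o)$ with $\m_0=0$, such that $\m_2$ is the signed wedge product on $A^*(L)$. Then $\m_3\ne0$.
\end{prop}

\begin{proof}
The orthogonal complement $E$ of $A^*(L)$ is finite dimensional and nonzero. For $g\in C^\infty(L)$, $s\in E$ and $\alpha\in A^*(L)$, we have
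\[
\langle\m_2(g,s),\alpha\rangle=\pm\langle\m_2(\alpha,g),s\rangle=0.
\]
So $\m_2(g,\cdot)$ preserves $E$. If $\m_3=0$, this makes $E$ a unital $C^\infty(L)$-module. A common eigenvector in $E\otimes\C$ gives a character of $C^\infty(L)$, which must be evaluation at a point. This character is a linear combination of the matrix coefficients
\[
g\longmapsto\langle\m_2(g,s),s'\rangle=\pm\int_Lg\,\m_2(s,s').
\]
These are given by smooth densities, which is a contradiction since $n>0$.
\end{proof}

\subsection{Unit of the algebra}

Let $\fh(B)$ consist of the cochains that satisfy~\eqref{eq:div} and that vanish in class $\beta_0$ on words with fewer than two letters off the diagonal. Since $\int_\beta\gamma_1$ is additive in $\beta$, this is a differential graded Lie subalgebra, and it is preserved by $[\Phi_0,\cdot\,]$. We have shown that $\Psi\in\Phi_0+\fh(B)$.

A \emph{solution} is an element of $\Phi_0+\fh(B)$ of degree one that satisfies~\eqref{eq:str}. It is \emph{strict} if its difference from $\Phi_0$ takes values in the spaces $\fn_k(B)$. Changing the forms $\mu_i$ changes $\Phi_0$ by a closed element of $\fh(B)$ with values in $\fn_2(B)$, so these notions do not depend on them.

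Weights are at least $1$, so the elements of degree zero in $\fh(B)$ exponentiate to a \emph{gauge group}. It acts on $\Phi_0+\fh(B)$ by
\[
\delta+e^x\cdot\Psi=e^{\ad x}(\delta+\Psi).
\]

\begin{lm}\label{lm:central}
The cochain $U=\delta\Phi_0$ is central. Hence the gauge group preserves solutions.
\end{lm}

\begin{proof}
Let $\alpha\in W$ be a letter from $i$ to $j$. The only nonzero values of the operator associated to $U$ by~\eqref{eq:rep} are
\[
U(f_i,\alpha)=\Phi_0(1_i,\alpha)=\alpha,\qquad U(\alpha,f_j)=(-1)^{\|\alpha\|}\Phi_0(\alpha,1_j)=-\alpha .
\]
So $[U,\varphi]$ vanishes on words with no letter of $W$. In any other composable word, each maximal block of letters $f_i$ contributes twice, by deletion of its first letter and of its last. The two resulting words are the same. The signs are opposite, because $f_i$ is even. Thus $[U,\varphi]=0$. The left side of~\eqref{eq:str} transforms by $e^{\ad x}$, which fixes $U$.
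\end{proof}

Write $\fn_k(B,\partial B)$ and $\bar\fc_k(B,\partial B)$ for the elements that restrict to zero on all proper faces.

\begin{lm}\label{lm:qi}
The inclusion $\fn_k(B,\partial B)\subset\bar\fc_k(B,\partial B)$ is a quasi-isomorphism.
\end{lm}

\begin{proof}
Integration in $\ep$ from a point of $(0,\ep_0)$ shows that $\fc_k(B)\to\fc_k(B\times(0,\ep_0))$ is a quasi-isomorphism. Direct limits are exact, so $\fc_k(B)\to\bar\fc_k(B)$ is one too.

Define $h:V\to V$ by $h(\alpha)=\sum_ie_i(\alpha)f_i$ and $h(f_i)=0$. Its commutator with the differential is a projection $p$ onto the span of the $f_i$ and $1_i$. Since the $\mu_i$ are smooth, composing with $h$ in any input preserves condition~\eqref{eq:rep}. Summing over the inputs gives a null-homotopy of the operator on $\fc_k(B)$ that composes with $p$ in each input in turn and adds the results. This operator is diagonalizable, with eigenvalues among $0,\ldots,k+1$, and its kernel is $\fn_k(B)$. So $\fc_k(B)/\fn_k(B)$ is acyclic. Both homotopies preserve vanishing on $\partial B$.
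\end{proof}

Compatible forms on the proper faces of $B$ can be extended over $B$ by a linear operator built from pull-backs and cutoff functions. It applies equally with parameters in $(0,\ep_0)\times\LL$. So it extends elements of $\fn_k$, of $\bar\fc_k$ and of $\fh$.

\begin{prop}\label{prop:strict}
Let $\Psi$ be a solution over $B$ that is strict over $\partial B$. There is a gauge transformation $g$, trivial over $\partial B$, such that $g\cdot\Psi$ is strict.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:qi}, the subcomplex $\fn_k(B,\partial B)$ has a contractible complement $\fk_k$ in $\bar\fc_k(B,\partial B)$. By the extension operator, $\fn_k(B)\oplus\fk_k$ is the complex of elements of $\bar\fc_k(B)$ whose restrictions to proper faces lie in $\fn_k$. On this complex, let $\pi$ be the projection to $\fk_k$. Let $H$ be a contraction of $\fk_k$, extended by zero on $\fn_k(B)$.

Apply $\pi$ and $H$ to the values of cochains. Then $\pi=\delta H+H\delta$. These operators do not depend on $\beta$ or on the interior inputs, so they preserve~\eqref{eq:div}. All our complexes split according to the number of letters off the diagonal and the cyclic sequence of components of $L$. We choose $\fk_k$ and $H$ to respect the splitting. Then $H$ takes values in $\fh(B)$ on the cochains of $\fh(B)$ to which it applies.

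Write $\Psi=\Phi_0+\psi$, so that~\eqref{eq:str} reads $\delta\psi=-\frac12[\Psi,\Psi]$. Suppose $\pi\psi$ has weight at least $m$, as it does for $m=1$. In weights below $m+1$, the bracket $[\Psi,\Psi]$ involves only $\Psi-\pi\psi$. So in those weights $\delta\psi$ is independent of $\ep$ and vanishes on words containing a letter $f_i$. Evaluating $\delta(\delta\psi)=0$ on words with exactly one such letter shows that it also vanishes on words containing $1_i$. Hence it takes values in $\fn_k(B)$, and $H\delta\psi$ has weight at least $m+1$.

Put $x=H\psi$. It has weight at least $m$ and vanishes over $\partial B$. Modulo weights at least $m+1$,
\[
e^x\cdot\Psi\equiv\Psi-\delta x\equiv\Psi-\pi\psi .
\]
So $e^x\cdot\Psi$ is a solution, strict over $\partial B$, for which $m$ has increased by one. Iterate. The product of the gauge transformations stabilizes in each bounded range of weights, and its limit is the required $g$.
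\end{proof}

\begin{dfn}\label{dfn:aux}
\textbf{Auxiliary data} over $B$ are a perturbation datum, with cochain $\Psi$, and a gauge transformation $g$ such that $g\cdot\Psi$ is strict. For interior inputs in $A_0$, the operators $\q^\beta_{k,l}$ are the restrictions to $W$ of the components of $g\cdot\Psi$, together with $\q^{\beta_0}_{1,0}=d$ and $\q^{\beta_0}_{0,0}=0$.
\end{dfn}

These operators do not depend on $\ep$. They satisfy~\eqref{eq:rel}, because $\delta\Phi_0$ vanishes on words in $W$. Apart from $d$ and $\Phi_0$, they vanish on inputs $1_i$, and their outputs are orthogonal to the $1_i$.

\subsection{Fundamental class}

The interior input $1$ contributes to the integrals of Section~\ref{ssec:proof} only on a bulb, since otherwise its point can be moved. On a bulb attached to another vertex it acts, up to sign, as the letter $\sum_if_i$, on which strict solutions vanish. Accordingly, we extend the operators to $A^*(X)=\R\oplus A_0$ by
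\begin{equation}\label{eq:fund}
\q^{\beta_0}_{0,1}(1)=-1,\qquad \q^\beta_{k,l}(\alpha;1,\gamma_2,\ldots,\gamma_l)=0\quad\text{for }(\beta,k,l)\ne(\beta_0,0,1).
\end{equation}

\begin{prop}\label{prop:fund}
The extended operators satisfy~\eqref{eq:rel} and~\eqref{eq:div}.
\end{prop}

\begin{proof}
Suppose one interior input is $1$. The only terms of~\eqref{eq:rel} that can survive insert $\q^{\beta_0}_{0,1}(1)=-1$ as a boundary input. By strictness they vanish, except when the outer operator is $\q^{\beta_0}_{2,0}$. In that case the two insertions cancel, as in Lemma~\ref{lm:central}. In~\eqref{eq:div}, both sides vanish.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:str} and~\ref{thm:ax}}

Extend the operators multilinearly over $R$ and $Q$, with the signs of~\cite[Proposition 3.1]{ST}.

\begin{proof}[Proof of Theorem~\ref{thm:str}]
Auxiliary data exist by Lemma~\ref{lm:ext} and Propositions~\ref{prop:str} and~\ref{prop:strict}. The sums~\eqref{eq:m} converge by the finiteness condition on cochains. Property (1) holds because areas are nonnegative, $\q_{0,0}^{\beta_0}=0$ and $\gamma\in\mI_QD$. Since $\gamma$ is closed and even, \eqref{eq:rel} gives property (2). Property (3) holds for $d$ by Stokes' theorem, and for the other operators by the cyclic symmetry of cochains. By strictness, only $\Phi_0$ contributes when a boundary input is $1$ or when the output is paired with $1$. This gives property (4) and $\langle\m_0^\gamma,1\rangle=-\int_L\iota^*\gamma$.
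\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ax}]
By symmetry in the interior inputs,
\[
\partial_{t_j}\m_k^{\gamma,\beta}=\sum_{l\ge0}\frac1{l!}\,\q^\beta_{k,l+1}(\,\cdot\,;\partial_{t_j}\gamma,\gamma^{\otimes l}).
\]
The form $\partial_{t_j}\gamma$ is closed. So the first two axioms follow from~\eqref{eq:fund} and~\eqref{eq:div}. For the third, we have $\bar\m_k^\gamma=\q^{\beta_0}_{k,0}$, and $g\cdot\Psi-\Phi_0$ belongs to $\fh$.
\end{proof}

\begin{rem}\label{rem:reg}
Suppose $\iota$ is an embedding and the datum with no local perturbations is sufficient, as in the homogeneous examples of~\cite{ST}. Then every term with a free length is degenerate, so $\Psi$ consists of the integrals over the moduli spaces of disks used in~\cite{ST}. It is strict by~\cite[Propositions 3.2 and 3.12]{ST}. Taking $g$ trivial recovers the operations of~\cite{ST}. By Theorem~\ref{thm:isot}, all other data give pseudoisotopic structures.
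\end{rem}

\section{Pseudoisotopies}\label{sec:isot}

\subsection{Structure}

Take auxiliary data over $B$. The space $A^*(B\times\LL;o)$ is the completed projective tensor product of $A^*(B)$ and $A^*(\LL;o)$. The operators other than $d$ are continuous in the boundary inputs, so they extend $A^*(B)$-multilinearly to this space. In the interior inputs we extend them to the algebraic tensor product $A^*(B)\otimes A^*(X)$. We extend the pairing bilinearly, and take $\q^{\beta_0}_{1,0}$ to be the differential of $B\times\LL$.

Since $\delta$ includes the differential of $B$, the extended operators satisfy~\eqref{eq:rel} with total differentials. Cyclic symmetry and strictness extend by continuity. The differential of $B$ accounts for the Leibniz rule and for the term $d\langle\alpha_1,\alpha_0\rangle$ in Definition~\ref{dfn:cu}. So the proof of Theorem~\ref{thm:str} gives the following.

\begin{prop}\label{prop:fam}
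Let $\tilde\gamma$ be a closed element of degree $2$ of $A^*(B)\otimes A^*(X)\otimes\mI_Q$, the tensor product being completed only for the valuation. Suppose its integral over $L$ vanishes. Then~\eqref{eq:m} defines a structure over $B$, compatibly with restriction to faces.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:isot}}

\begin{proof}
Suppose compatible auxiliary data are given over the proper faces of $B$. Extend the perturbation data by Lemma~\ref{lm:ext}, and let $\Psi$ be the resulting solution. Extend the logarithms of the given gauge transformations to some $x\in\fh(B)$. Then $e^x\cdot\Psi$ is strict over $\partial B$. Proposition~\ref{prop:strict} gives $g$, trivial over $\partial B$, such that $ge^x\cdot\Psi$ is strict. This extends the auxiliary data. Proposition~\ref{prop:fam} with $\tilde\gamma=\gamma$ completes part (1).

For part (2), use part (1) to join the two choices by data over $[0,1]$. As in~\cite{ST}, put
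\[
\tilde\gamma=\gamma+d(t\eta),
\]
where $t$ is the coordinate of the interval. This form is closed, its integral over $L$ vanishes, and it restricts to $\gamma$ and $\gamma'$ at the endpoints. So Proposition~\ref{prop:fam} gives the pseudoisotopy. If $\gamma$ and $\gamma'$ are cohomologous in $A^*(X,L)\otimes Q$, take a primitive of their difference in that complex. Discarding its part that is constant in the $t_j$ gives a suitable $\eta$.
\end{proof}

\subsection{Fukaya categories}

Let $\{L_i\}$ be any set of closed connected immersed Lagrangians, relatively spin for a common background class, such that every finite union is clean. Let $\Pi$ be the direct limit of the groups of the finite unions. In the divisor axiom, let $\gamma_1$ vanish on all the $L_i$.

\begin{cor}\label{cor:cat}
For closed $\gamma\in\mI_QD$ of degree $2$, the construction gives a cyclic curved $A_\infty$ category with objects $L_i$, morphism spaces $A^*(L_i\times_XL_j;o)\otimes R$, and strict units $1_i$. It obeys the axioms of Theorem~\ref{thm:ax}, and $\langle\m_0^\gamma,1_i\rangle=-\int_{L_i}\iota^*\gamma$.
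\end{cor}

\begin{proof}
For a finite set, this follows from Theorems~\ref{thm:str} and~\ref{thm:ax}, since cochains vanish on noncomposable words and strictness holds for each $1_i$ separately.

In general, each type involves finitely many objects, and Lemma~\ref{lm:ext} treats types independently. So we obtain one cochain $\Psi$ for all objects, with $\hbar$ depending on a finite subset. Cutting a composable word introduces no new object. Hence restriction to a subset commutes with $\delta$ and with the bracket. It also commutes with $H$, which is chosen separately for each cyclic sequence of objects. So the iteration in Proposition~\ref{prop:strict} commutes with restriction to finite subsets, and it converges on each of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFOOO} M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

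\bibitem{AJ} M.~Akaho and D.~Joyce, \emph{Immersed Lagrangian Floer theory}, J. Differential Geom. \textbf{86} (2010), 381--500.

\bibitem{BV} J.~M. Boardman and R.~M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem{F1} K.~Fukaya, \emph{Cyclic symmetry and adic convergence in Lagrangian Floer theory}, Kyoto J. Math. \textbf{50} (2010), 521--590.

\bibitem{F2} K.~Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, SIGMA \textbf{21} (2025), arXiv:1706.02131.

\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem{FOOOt} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Technical details on Kuranishi structure and virtual fundamental chain}, arXiv:1209.4410.

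\bibitem{FOOOe} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, Mem. Amer. Math. Soc. \textbf{299} (2024), arXiv:1603.07026.

\bibitem{FOOOc} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Construction of Kuranishi structures on the moduli spaces of pseudo holomorphic disks: I}, arXiv:1710.01459.

\bibitem{FOOOk} K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono, \emph{Kuranishi structures and virtual fundamental chains}, Springer, 2020.

\bibitem{GM} W.~M. Goldman and J.~J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES \textbf{67} (1988), 43--96.

\bibitem{HH1} A.~Hirschi and K.~Hugtenburg, \emph{Open-closed Deligne-Mumford field theories: geometric foundations}, arXiv:2501.04687.

\bibitem{HH2} A.~Hirschi and K.~Hugtenburg, \emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

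\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Reflection principle and $J$-complex curves with boundary on totally real immersions}, Commun. Contemp. Math. \textbf{4} (2002), 65--106.

\bibitem{K} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{Sch} F.~Schm\"aschke, \emph{Floer homology of Lagrangians in clean intersection}, arXiv:1606.05327.

\bibitem{ST} J.~P. Solomon and S.~B. Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms}, arXiv:1608.01304.

\end{thebibliography}

\end{document}
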